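# THE DISCRIMINANT OF A SEMISTABLE FAMILY OVER A BASE OF ANY DIMENSION

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Szpiro asked how few singular fibers a non-trivial semistable curve over $\mathbb P^1$ can have. The basic result is the following.

**Theorem of Beauville and Tan** ([B1], [Ta]). *A non-isotrivial semistable fibration of genus $g\ge1$ over $\mathbb P^1_{\mathbb C}$ has at least 4 singular fibers, and at least 5 if $g\geq 2$.*

If $D$ is the reduced divisor of critical values, this says that $K_{\mathbb P^1}+\frac12D$, respectively $K_{\mathbb P^1}+\frac25D$, has non-negative degree. In this form the problem makes sense in every dimension. Unless stated otherwise, $Y$ is a smooth complex projective variety of dimension $n\geq1$, and $D$ is a reduced simple normal crossing divisor on it.

**Question.** *Suppose that $Y$ carries a semistable family of maximal variation which is smooth outside $D$. For which $c$ must $K_Y+cD$ be pseudo-effective?*

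It is known that $K_Y+D$ is big. This is due to Zuo [Zu] for variations of Hodge structure. For canonically polarized fibers it is Viehweg's hyperbolicity conjecture, proved by Campana and Păun [CP]. By [HMX], some constant $c(n)<1$ then works. A constant obtained from bigness alone must tend to $1$ with $n$, as a hypersurface of degree $n+2$ in $\mathbb P^n$ shows.

We prove that the constants found on $\mathbb P^1$ hold in all dimensions.

**Theorem 1.** *Let $f:X\to Y$ be a family of stable curves of genus $g\ge2$, of maximal variation and smooth over $Y\setminus D$. Then*
$$K_Y+\tfrac25D\qquad\text{and}\qquad K_Y+\tfrac{n+1}{3n+1}D$$
*are pseudo-effective.*

**Theorem 2.** *Let $\mathbb V$ be a polarized integral variation of Hodge structure on $Y\setminus D$, with unipotent local monodromy and generically immersive period map.*

1) *$K_Y+\frac23D$ is pseudo-effective.*

2) *If $\mathbb V$ is the first cohomology of an abelian scheme, then $K_Y+\frac12D$ is pseudo-effective.*

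3) *If, in addition, the geometric generic fiber has no non-constant elliptic isogeny factor, then $K_Y+\frac37D$ is pseudo-effective.*

Since $K_Y+D$ is big, each of these divisors becomes big when its coefficient is increased. (For curves, apply [Zu] to the Jacobians.)

The constants $\frac23$ and $\frac12$ are optimal in every dimension. To see this, take on $(\mathbb P^1)^n$ the direct sum of the $n$ pullbacks of one variation on $\mathbb P^1$. For $\frac23$, use the symmetric square of the Legendre variation. For $\frac12$, use one of Beauville's elliptic families with 4 singular fibers [B2]. Tan's example with 5 singular fibers shows that $\frac25$ is the best constant independent of $n$ in Theorem 1. We do not claim that Theorem 1 is optimal for a fixed $n\geq2$. For $n=1$, part 3) is contained in the work of Viehweg and Zuo [VZ].

Mumford [Mu] showed that a locally symmetric variety is of general type once it is sufficiently ramified at the boundary. The theorems give a version of this with absolute constants.

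**Corollary.** *Let $\pi:Y'\to Y$ be a generically finite surjective morphism of smooth projective varieties. Assume that $D'=(\pi^*D)_{\rm red}$ has simple normal crossings and that $\pi^*D\ge mD'$. Then $Y'$ is of general type if $m\ge4$ in the situation of Theorem 2.1), if $m\geq3$ in that of Theorem 2.2), and if $m\ge2$ in that of Theorem 1 or Theorem 2.3).*

Indeed, $K_{Y'}+D'\ge\pi^*(K_Y+D)$, so $K_{Y'}\ge\pi^*\big(K_Y+(1-\frac1m)D\big)$.

Over projective space it is enough to assume semistability in codimension one. There we can answer the analogue of Szpiro's question exactly.

**Theorem 3.** *Let $n\ge 2$. Consider generically smooth families of stable curves of genus at least 2 and of maximal variation, defined over the complement in $\mathbb P^n$ of a closed set of codimension at least 2. The minimal degree of the reduced discriminant of such a family is $3n+1$.*

So Beauville's number $4=3\cdot1+1$ is the one that generalizes. The extra fiber in Tan's theorem is special to the line.

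Theorems 1 and 2 follow from estimates on rational curves together with the following criterion.

**Theorem 4.** *Let $Y=Y_r\to Y_{r-1}\to\dots\to Y_0=\{\mathrm{point}\}$ be surjective morphisms of projective varieties. Write $\varphi_i:Y\to Y_i$ and $v_i=\dim Y_i-\dim Y_{i-1}$. Let $L_1,\dots,L_r$ be nef $\mathbb Q$-divisors on $Y$, and let $\Sigma_i\subset Y_i$ be Zariski dense subsets. Assume that*
$$L_i\cdot R\ \ge\ v_i+1$$
*for every rational curve $R\subset Y$ such that $\varphi_{i-1}(R)$ is a point and $\varphi_i(R)$ is a curve meeting $\Sigma_i$. Then $K_Y+L_1+\dots+L_r$ is pseudo-effective.*

The method is the bend-and-break of Miyaoka and Mori [MM]. For $r=1$, Theorem 4 follows from the optimal bound of Jovinelly, Lehmann and Riedl [JLR]. We use their idea that an $m$-dimensional family of maps fixing $m$ points breaks off $m$ rational curves. Working along a tower allows us to treat variations with several factors without loss in the constant. The positivity of the kernels of Higgs fields is Zuo's idea [Zu], and the adjoint divisor used in Sect. 4 was studied by Tan, Tu and Zamora [TTZ]. Tan's theorem enters only as the case $n=1$ of Theorem 1.

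## 2. Preliminaries

**2.1. Change of model.** Pseudo-effectivity is preserved by push-forward under generically finite morphisms. In proving Theorems 1 and 2 we may therefore replace $Y$ by a finite étale cover or by a smooth birational modification. We then replace $D$ by its reduced inverse image, which we always arrange to have simple normal crossings.

**2.2. Stable curves.** Let $f:X\to Y$ be a family of stable curves of genus $g\geq 2$ over a smooth variety, smooth outside $D$. Put $E=f_*\omega_{X/Y}^{\otimes2}$. This vector bundle commutes with base change. It is the pullback of the logarithmic cotangent bundle of the stack $\overline{\mathcal M}_g$ (cf. [HM, §2]). Hence there is a map
$$\rho:E\longrightarrow\Omega^1_Y(\log D),$$
dual to the Kodaira–Spencer map. It is generically surjective when $f$ has maximal variation. If $Y$ is projective, then $E$ is nef [K1, Theorem 4.3].

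**Lemma 2.3** ([TTZ], proof of Theorem 2.1(1)). *Let $S\to\mathbb P^1$ be a relatively minimal, non-isotrivial fibration of genus $g\ge2$ with general fiber $F$. Then $A=K_S+F$ is nef. If $A^2=0$, there is a fibration $\psi:S\to B$ with general fiber $\mathbb P^1$ such that $A$ has degree zero on all curves contracted by $\psi$, and $\psi|_F$ has degree 2.*

**2.4. Variations of Hodge structure.** All variations are polarizable and admit an integral structure. A variation $\mathbb W$ on $Y\setminus D$ with unipotent local monodromy has a logarithmic Higgs bundle $(\mathcal E,\theta)$ on $Y$, the graded object of its Deligne extension. This construction commutes with tensor operations and with pullback by morphisms of simple normal crossing pairs. We use the following facts.

(a) If $\mathcal A\subset\mathcal E$ is a subbundle with $\theta(\mathcal A)=0$, then $\mathcal A^\vee$ is nef ([Zu], [Br, Theorem 1.2]).

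(b) On a curve, $(\mathcal E,\theta)$ is polystable of degree zero. It corresponds to $\mathbb W_{\mathbb C}$ under Simpson's equivalence [Si], which respects direct summands and homomorphisms. The Higgs bundle $(\mathcal O,0)$ corresponds to the trivial local system.

(c) The monodromy invariants of $\mathbb W$ form a constant subvariation (theorem of the fixed part, [Sc]).

(d) The identity component of the Zariski closure of the monodromy group is semisimple. At a very general point it is a normal subgroup of the Mumford–Tate group [An].

(e) Let $U$ be the complement of those components of $D$ which have non-trivial local monodromy. Then $\mathbb W$ extends to $U$, and its period map on $U$ is proper [Gr, §9]. The image is a quasi-projective variety, and the map onto it is algebraic [BBT].

**Lemma 2.5.** *Let $\mathbb W$ be a variation on an open subset of $\mathbb P^1$, with unipotent local monodromy and no non-zero invariant vector. Then every line subbundle of $\mathcal E$ killed by $\theta$ has negative degree. In weight one, $\mathcal E^{1,0}\cong(\mathcal E^{0,1})^\vee$ is a sum of line bundles of positive degree.*

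*Proof.* By (b), such a line bundle has degree $\le0$. In case of equality it is a direct summand $(\mathcal O,0)$, which gives an invariant vector. For the last assertion, note that $\theta(\mathcal E^{0,1})=0$. **Q.E.D.**

## 3. The proof of Theorem 4

The pseudo-effective cone is closed. After adding a small ample class to each $L_i$, we may thus assume that all $L_i$ are ample.

Call a morphism $h:\mathbb P^1\to Y$ an *$i$-curve* if $\varphi_{i-1}h$ is constant and $\varphi_ih$ is not. The $i$-curves with $\deg h^*L_i<v_i+1$ are parametrized by a scheme of finite type. Their images sweep out a constructible subset of $Y_i$. This subset misses $\Sigma_i$, so it is not dense. Hence there is a dense open set $O_i\subset Y_i$ such that

i) every $i$-curve $h$ whose image meets $\varphi_i^{-1}(O_i)$ satisfies $\deg h^*L_i\ge v_i+1$;

ii) the fibers of $O_i\to Y_{i-1}$ have dimension at most $v_i$.

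Put $O=\bigcap_i\varphi_i^{-1}(O_i)$. By [BDPP], a divisor is pseudo-effective if it has non-negative degree on the general member of every covering family of curves. So it suffices to prove
$$\deg u^*\big(K_Y+\textstyle\sum_i L_i\big)\ge0\tag{1}$$
for every morphism $u:C\to Y$ from a smooth projective curve whose image meets $O$. Let $\gamma$ be the genus of $C$.

Spread all these data out over a finitely generated subring of $\mathbb C$. Condition i) says that a certain scheme of finite type is empty, so it persists over a dense open set of the base. The same holds for ii), for smoothness and for ampleness. It is therefore enough to prove (1), assuming i) and ii), over an algebraically closed field $k$ of characteristic $p>0$.

**Lemma 3.1.** *Let $W\subset\operatorname{Hom}(C,Y)$ be an irreducible locally closed subvariety, all of whose members meet $O$. Let $\ell_i$ be the degree of $L_i$ on these maps. Then*
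$$\dim W\le\sum_{i=1}^r(\ell_i+v_i+1+\gamma).$$

*Proof.* Let $W_i$ be the closure of the image of $W$ in $\operatorname{Hom}(C,Y_i)$. Put $d_i=\dim W_i-\dim W_{i-1}$, so that $\dim W=\sum d_i$. Fix $i$, and let $m$ be the least integer with $m(v_i+1)>\ell_i$. It suffices to derive a contradiction from
$$d_i\ge m(v_i+1)+\gamma.\tag{2}$$

Choose a dense open set $W_i^\circ\subset W_i$ contained in the image of $W$, and a member $w_0\in W_i^\circ$. Choose distinct points $p_1,\dots,p_m\in C$ with $z_j=w_0(p_j)\in O_i$. Embed $Y_i$ in $\mathbb P^N$ and put $\Lambda=w_0^*\mathcal O(1)$. Consider the maps $w\in W_i^\circ$ such that

- $w$ and $w_0$ have the same composition with $Y_i\to Y_{i-1}$;
- $w(p_j)=z_j$ for all $j$;
- $w^*\mathcal O(1)\cong\Lambda$.

The first condition defines a set of dimension at least $d_i$ at $w_0$. By ii), the second lowers this dimension by at most $mv_i$. The third lowers it by at most $\gamma$. By (2), these maps contain an irreducible family $T$ of dimension at least $m$.

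Each member of $T$ is given by an $(N+1)$-tuple $s$ of sections of $\Lambda$, unique up to a scalar. Let $\overline T$ be the closure of the set of these tuples in the projective space of lines in $H^0(C,\Lambda)^{N+1}$. For $s\in\overline T$, the vector $s(p_j)$ lies on the line in $k^{N+1}$ corresponding to $z_j$. Thus $s(p_j)=0$ is a single linear condition on $\overline T$. Since $\dim\overline T\ge m$, some $s^0\in\overline T$ vanishes at all the $p_j$.

The family $T$ lies in the image of $W$. Hence there are a smooth pointed curve $(\Delta,0)$ and a morphism $\Delta\setminus\{0\}\to W$ whose image in $W_i$ lies in $T$ and tends to $s^0$. We obtain a rational map $G:C\times\Delta\dashrightarrow Y$. After shrinking $\Delta$, the map $\varphi_iG$ is given by sections of a line bundle with finitely many common zeros. These zeros include the points $(p_j,0)$, so $\varphi_iG$ is not regular at any of them.

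Resolve $G$ by blowing up points over $C\times\{0\}$, and let $Z_j$ be the tree of rational curves over $(p_j,0)$. The map $\varphi_iG$ is not constant on $Z_j$, for otherwise it would be regular at $(p_j,0)$. It takes the value $z_j$ where $Z_j$ meets the strict transform of $\{p_j\}\times\Delta$. As $Z_j$ is connected, it has a component on which $\varphi_iG$ is non-constant and takes the value $z_j$.

The map $\varphi_{i-1}G$ factors through $C$, so this component is an $i$-curve. By i), its $L_i$-degree is at least $v_i+1$. All other components of the fiber over $0$ have non-negative $L_i$-degree. Hence $\ell_i\ge m(v_i+1)$, contrary to the choice of $m$. **Q.E.D.**

*Proof of Theorem 4.* Precompose $u$ with a $k$-linear Frobenius morphism $C'\to C$ of degree $q=p^e$. The curve $C'$ has genus $\gamma$. By Mori's estimate [K2, II.1.2], the dimension of $\operatorname{Hom}(C',Y)$ at the resulting map is at least $-q\deg u^*K_Y+n(1-\gamma)$. Meeting $O$ is an open condition, so Lemma 3.1 gives
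$$-q\deg u^*K_Y+n(1-\gamma)\le q\sum_i\deg u^*L_i+n+r(1+\gamma).$$
Dividing by $q$ and letting $e\to\infty$, we obtain (1). **Q.E.D.**

## 4. The proof of Theorem 1

In the first lemma $Y$ need not be projective. Let $f:X\to Y$ be as in 2.2, of maximal variation. Choose a dense open set $Y^\circ\subset Y\setminus D$ over which $\rho$ is surjective and the automorphism group scheme of $f$ is étale.

**Lemma 4.1.** *Let $h:\mathbb P^1\to Y$ be a non-constant morphism whose image meets $Y^\circ$. Then the composition*
$$H^0\big(\mathbb P^1,h^*E(-2)\big)\otimes\mathcal O(2)\longrightarrow h^*E\longrightarrow h^*\Omega_Y^1(\log D)$$
*is generically surjective.*

*Proof.* Let $S\to\mathbb P^1$ be the minimal resolution of the pullback of $f$. It is relatively minimal and non-isotrivial. Let $F$ be its fiber over a general point $t$. Put $y=h(t)\in Y^\circ$ and $A=K_S+F=K_{S/\mathbb P^1}-F$. The stable model has only rational double points, so
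$$H^0\big(\mathbb P^1,h^*E(-2)\big)=H^0(S,2A).$$
We must show that $\rho_y$ is surjective on the image of the restriction map
$$H^0(S,2A)\longrightarrow H^0(F,2K_F)=E_y.\tag{3}$$

By Lemma 2.3, $A$ is nef. If $A^2>0$, then $H^1(S,2A-F)=H^1(S,K_S+A)=0$ by the Kawamata–Viehweg theorem. In this case (3) is surjective and we are done.

Suppose that $A^2=0$, and let $\psi:S\to B$ be the ruling of Lemma 2.3. A line bundle of degree zero on all components of the fibers of a ruling comes from the base. So $A\sim\psi^*A'$ for some $A'$. Let $\sigma$ be the involution of the double cover $F\to B$. The natural actions of $\sigma$ on the two sides of $K_F\cong(\psi|_F)^*A'$ agree up to sign, so they agree on the squares. Therefore the $\sigma$-invariant quadratic differentials on $F$ are exactly the pullbacks of sections of $2A'$. They all lie in the image of (3).

By the choice of $Y^\circ$, the automorphism $\sigma$ extends over an étale neighborhood of $y$. Hence $\rho_y(\sigma^*\eta)=\rho_y(\eta)$ for all $\eta\in E_y$. It follows that $\rho_y$ is already surjective on the invariant differentials. **Q.E.D.**

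Now let $Y$ be projective. By 2.1 we may assume that $Q=\rho(E)$ is locally free of rank $n$. It is nef, being a quotient of $E$. Put $N=\det Q$. Then $N$ is nef, and $K_Y+D-N$ is effective. For $h$ as in Lemma 4.1 we have
$$h^*Q\cong\bigoplus_{j=1}^n\mathcal O(a_j)\quad\text{with all }a_j\ge2,\qquad\text{so}\qquad \deg h^*N\ge2n.\tag{4}$$

Surfaces require one further argument.

**Lemma 4.2.** *If $n=2$, then $K_Y+\frac23N$ is pseudo-effective.*

*Proof.* Suppose not, and run the minimal model program for $K_Y+\frac23N$. The push-forwards of $N$ are nef, so each birational step contracts a $(-1)$-curve. We reach a birational morphism $\mu:Y\to\overline Y$ onto a smooth surface, and one of two cases occurs.

In the first case $\overline Y$ is ruled, and $\mu_*N$ has degree less than 3 on the fibers. This contradicts (4).

In the second case $\overline Y=\mathbb P^2$ and $\deg\mu_*N<\frac92$. By (4) this degree is 4. The negativity lemma gives $N=\mu^*\mathcal O(4)-Z$, where $Z$ is effective and exceptional, and its support is a union of fibers of $\mu$. Suppose that it contains $\mu^{-1}(x)$. Then $N$ has degree less than 4 on the strict transform of a general line through $x$, contrary to (4). Hence $Z=0$.

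The nef bundle $Q$ thus has degree zero on each exceptional curve, and so it is trivial on it. A vector bundle which is trivial on a $(-1)$-curve descends under the contraction. Therefore $Q=\mu^*\overline Q$ for a vector bundle $\overline Q$ on $\mathbb P^2$.

By (4), $\overline Q(-2)$ is trivial on every line through a fixed general point. Hence it is trivial [OSS, Theorem I.3.2.1]. So $\Omega^1_Y(\log D)$ contains the big line bundle $\mu^*\mathcal O(2)$. But by the Bogomolov–Sommese theorem [EV, 6.9], an invertible subsheaf of $\Omega_Y^1(\log D)$ has Kodaira dimension at most 1. This is a contradiction. **Q.E.D.**

*Proof of Theorem 1.* Apply Theorem 4 with $r=1$, $\Sigma_1=Y^\circ$ and $L_1=\frac{n+1}{2n}N$. Its hypothesis holds by (4). As $K_Y+D-N$ is effective,
$$K_Y+\frac{n+1}{2n}(K_Y+D)=\frac{3n+1}{2n}\Big(K_Y+\frac{n+1}{3n+1}D\Big)$$
is pseudo-effective. This is the second assertion.

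For $n\ge3$ it implies the first, because $\frac{n+1}{3n+1}\le\frac25$. For $n=2$, Lemma 4.2 shows that $K_Y+\frac23(K_Y+D)=\frac53(K_Y+\frac25D)$ is pseudo-effective. For $n=1$ the first assertion is clear unless $Y=\mathbb P^1$, and then it is Tan's theorem. **Q.E.D.**

## 5. The proof of Theorem 2

Let $H$ be the Zariski closure of the monodromy group. The local monodromies are unipotent, so they lie in its identity component. After a finite étale cover of $Y$ we may therefore assume that $H$ is connected.

**5.1. The factors.** We define rational variations $\mathbb W_i$, vector bundles $\mathcal H_i$ on $Y$, and maps
$$\theta_i:T_Y(-\log D)\longrightarrow\mathcal H_i.$$

*For parts 2) and 3)*, decompose a very general fiber of $\mathbb V_{\mathbb Q}$ into irreducible Hodge structures. By 2.4 (c) and (d), this gives a decomposition $\mathbb V_{\mathbb Q}=\bigoplus\mathbb W_i$ into subvariations. Put $\mathcal H_i=\mathcal Hom(\mathcal E_i^{1,0},\mathcal E_i^{0,1})$, and let $\theta_i$ be the Higgs field of $\mathbb W_i$.

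*For part 1)*, write $\operatorname{Lie}H=\bigoplus\mathfrak h_i$ as a sum of $\mathbb Q$-simple ideals. By 2.4 (d), each $\mathfrak h_i$ is stable under the generic Mumford–Tate group. So it defines a subvariation $\mathbb W_i\subset\operatorname{End}\mathbb V_{\mathbb Q}$. At a very general point, a Hodge substructure of $\mathfrak h_i$ is $H$-stable, hence an ideal. Thus $\mathbb W_i$ has irreducible fiber there.

Let $\mathcal H_i$ be the Higgs bundle of $\mathbb W_i$. By 2.4 (c), the Higgs field of $\mathbb V$ kills all $H$-invariant tensors. Since $H$ is reductive, the annihilator of these tensors is $\operatorname{Lie}H$. So the Higgs field takes values in $\bigoplus\mathcal H_i$, and we let $\theta_i$ be its components. The Higgs field of $\mathbb W_i$ is $\operatorname{ad}\theta_i$.

In both cases the very general fiber of $\mathbb W_i$ is an irreducible Hodge structure. At a general point, $\ker\theta_i$ is the kernel of the differential of the period map of $\mathbb W_i$, and $\bigcap_i\ker\theta_i=0$.

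**5.2. The tower.** Put $\mathcal T_0=T_Y(-\log D)$ and $\mathcal T_i=\mathcal T_{i-1}\cap\ker\theta_i$. Discard the indices with $\mathcal T_i=\mathcal T_{i-1}$, and number the others $1,\dots,r$. Then $\mathcal T_r=0$.

Let $\Phi_i:U_i\to P_i^\circ$ be the proper surjective period map of $\mathbb W_i$ given by 2.4 (e). Let $P_i$ be a projective closure of $P_i^\circ$. Let $\mathcal A_i\subset\mathcal H_i$ be the saturation of $\theta_i(\mathcal T_{i-1})$.

Modify $Y$, replacing $U_i$ by its inverse image, so that each $\Phi_i$ extends to a morphism $Y\to P_i$ and each $\mathcal A_i$ is a subbundle. By properness, $\Phi_i^{-1}(P_i^\circ)=U_i$.

For $i<r$ let $Y_i$ be the image of $Y$ in $P_1\times\dots\times P_i$, and let $Y_r=Y$. In the notation of Theorem 4, $\operatorname{rank}\mathcal A_i=v_i\geq 1$. Put $M_i=\det\mathcal A_i^\vee$. The injections $\mathcal T_{i-1}/\mathcal T_i\to\mathcal A_i$ are generically bijective. Taking determinants, we find that
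$$K_Y+D-\textstyle\sum_iM_i\quad\text{is effective.}\tag{5}$$

Each $M_i$ is nef. For parts 2) and 3), this holds because $\mathcal H_i^\vee$ is nef by 2.4 (a). For part 1), the relation $\theta\wedge\theta=0$ gives $[\theta_i(\xi),\theta_i(\xi')]=0$ for all tangent vectors $\xi,\xi'$. So $\mathcal A_i$ is killed by the Higgs field of $\mathbb W_i$, and 2.4 (a) applies directly.

Let $\Sigma_i$ be the set of images $\varphi_i(y)$ of those $y\in Y\setminus D$ for which

- the Hodge structure $\mathbb W_{i,y}$ is irreducible;
- $(\Phi_1,\dots,\Phi_r)$ is quasi-finite at $y$;
- $\varphi_{i-1}$ is smooth along the whole fiber through $y$.

A very general point has these properties, so $\Sigma_i$ is Zariski dense.

**Lemma 5.3.** *Let $h:\mathbb P^1\to Y$ be an $i$-curve such that $\varphi_ih(\mathbb P^1)$ meets $\Sigma_i$. Then $\deg h^*M_i\ge v_i$ in part 1), and $\deg h^*M_i\ge2v_i$ in parts 2) and 3). In part 3) we also have $\deg h^*M_i\ge3$.*

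*Proof.* Choose $t\in\mathbb P^1$ and $y$ as above with $\varphi_ih(t)=\varphi_i(y)$. Then $\Phi_ih(t)=\Phi_i(y)$. So $h(t)\in U_i$, and the fiber of $\mathbb W_i$ at $h(t)$ is an irreducible Hodge structure. In particular $\mathbb W=h^*\mathbb W_i$ is a variation on an open subset of $\mathbb P^1$, even if $h(\mathbb P^1)\subset D$. Its local monodromy is unipotent.

The period map $\Phi_ih$ of $\mathbb W$ is not constant. For $i<r$ this follows from the definition of an $i$-curve. For $i=r$ we also use the quasi-finiteness at $y$. By 2.4 (c) and irreducibility, $\mathbb W$ has no non-zero invariant vector. Hence Lemma 2.5 applies.

In part 1), $h^*\mathcal A_i$ is killed by the Higgs field of $\mathbb W$. So all its summands have degree $\le-1$.

In parts 2) and 3), let $\mathcal F=h^*\mathcal E_i^{1,0}$. All summands of $\mathcal F$ have degree $\ge1$. So those of $h^*\mathcal H_i=\mathcal F^\vee\otimes\mathcal F^\vee$ have degree $\le-2$, and the same holds for the subbundle $h^*\mathcal A_i$. This proves the first sentence of the lemma.

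It remains to exclude, in part 3), the case $v_i=1$ and $h^*\mathcal A_i\cong\mathcal O(-2)$. Near $h(t)$, the map $\theta_i$ is regular on $T_Y$ and sends the subbundle $\ker d\varphi_{i-1}$ into $\mathcal A_i$. Hence the Higgs field of $\mathbb W$ takes values in $h^*\mathcal A_i$. It therefore has the form $\tau\cdot\beta$, with
$$\beta:\mathcal F\longrightarrow\mathcal F^\vee(2),\qquad 0\neq\tau:\mathcal O(2)\longrightarrow\Omega^1_{\mathbb P^1}(\log h^{-1}(Y\setminus U_i)).$$

For reasons of degree, $\beta$ kills every summand of $\mathcal F$ of degree $\geq2$. By Lemma 2.5 there is no such summand, so $\mathcal F\cong\mathcal O(1)^{\oplus d}$. Now $\beta$ is a constant matrix, and the same lemma shows that it is invertible. Thus the Higgs bundle of $\mathbb W$ is a sum of $d$ copies of the stable Higgs bundle $(\mathcal O(1)\oplus\mathcal O(-1),\tau)$.

By 2.4 (b), $\mathbb W_{\mathbb C}\cong\mathbb L^{\oplus d}$ with $\mathbb L$ irreducible of rank 2. The endomorphisms of the rational local system $\mathbb W$ therefore form a $\mathbb Q$-algebra $\mathfrak D$ of dimension $d^2$. All endomorphisms of the Higgs bundle preserve its grading. So, by 2.4 (c), the elements of $\mathfrak D$ are of type $(0,0)$. Since the Hodge structure at $t$ is irreducible, $\mathfrak D$ is a division algebra.

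Let $\delta$ be a non-trivial local monodromy of $\mathbb W$. The image of $\delta-1$ is a $\mathfrak D$-module of dimension $d$ over $\mathbb Q$. Hence $d^2$ divides $d$, and $d=1$. Then $\mathbb W_i$ defines a non-constant elliptic factor, contrary to the hypothesis. **Q.E.D.**

*Proof of Theorem 2.* Let $a=2$, $1$, $\frac34$ in parts 1), 2), 3) respectively. By Lemma 5.3, the nef divisors $L_i=aM_i$ satisfy the hypothesis of Theorem 4. Indeed, $2v_i\ge v_i+1$, which settles the first two parts. In the third, $\frac32v_i\ge v_i+1$ when $v_i\ge2$, and $\frac34\cdot3\geq2$ when $v_i=1$.

By Theorem 4 and (5), $K_Y+a(K_Y+D)$ is pseudo-effective. Dividing by $1+a$ gives the coefficients $\frac23$, $\frac12$ and $\frac37$. **Q.E.D.**

## 6. The proof of Theorem 3: an example with $\deg D=3n+1$

We begin with the lower bound. Let $D$ be the reduced discriminant of a family as in Theorem 3. Remove the singular locus of $D$ from the open set over which the family is defined. A general line is contained in the remaining open set. By Lemma 4.1, $\Omega^1(\log D)$ has degree at least $2n$ on this line. So $\deg D-(n+1)\ge2n$, that is, $\deg D\ge3n+1$.

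For each $n\ge2$ we now construct a family of genus $2n-1$ which attains this bound. Put
$$\phi_0=(x^2+y^2)^2,\qquad\phi_1=(x^2-y^2)^2.$$
The map $(\phi_0:\phi_1):\mathbb P^1\to\mathbb P^1$ is the quotient by a Klein four-group $V$. It is branched, with index 2, exactly over the points with coordinates $c_1=(0,1)$, $c_2=(1,0)$ and $c_3=(1,1)$.

Let $\mathbb P^{n+1}$ be the projective space of pairs $(P,L)$ of binary forms of degrees $n-1$ and $1$. The equation
$$z^2=P(\phi_0,\phi_1)\,L(\phi_0,\phi_1)\tag{6}$$
defines a double cover of $\mathbb P^1\times\mathbb P^{n+1}$, since its right hand side has the even bidegree $(4n,2)$. We restrict this family to the hyperplane
$$\Pi=\{P(c_1)=L(c_2)\}\cong\mathbb P^n.$$
The rational map $\Pi\dashrightarrow\mathbb P^{n-1}\times\mathbb P^1$ given by $(P,L)\mapsto([P],[L])$ is birational. Three properties remain to be checked.

i) *Stability in codimension one.* Let $Z\subset\mathbb P^{n+1}$ be the locus where $PL$ is zero, or has a root of multiplicity $\ge3$, or has a multiple root at some $c_k$. Outside $Z$, the right hand side of (6) has at most double roots, so the fiber is a stable curve of genus $2n-1$.

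The set $Z$ has codimension at least 2, and its components are invariant under $(P,L)\mapsto(\lambda P,L)$. A component of codimension 2 contained in $\Pi$ would therefore equal $\{P(c_1)=L(c_2)=0\}$. But the general point of this linear space is not in $Z$. Hence $Z\cap\Pi$ has codimension at least 2 in $\Pi$.

ii) *Maximal variation.* The roots of $PL$ define a generically finite rational map from $\Pi$ to $\operatorname{Sym}^n\mathbb P^1$. The hyperelliptic curve (6) determines its branch set up to $\mathrm{PGL}_2$, and this set is $V$-invariant. Only finitely many of its translates are $V$-invariant, because its stabilizer and the centralizer of $V$ in $\mathrm{PGL}_2$ are both finite. So the moduli map is generically finite.

iii) *The discriminant.* The fiber (6) is smooth unless
$$\operatorname{disc}(P)\cdot\operatorname{Res}(P,L)\cdot\prod_{k=1}^3P(c_k)L(c_k)=0.$$
The first factor has degree $2n-4$, and the second has degree $n$. Two of the six linear factors coincide on $\Pi$. Hence the reduced discriminant has degree at most
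$$(2n-4)+n+5=3n+1.$$

Together with the lower bound, this proves Theorem 3. **Q.E.D.**

For $n=2$ the example has $\deg D=7$, so $K_{\mathbb P^2}+\frac25D$ is not pseudo-effective. Stability in codimension one is therefore not enough for the constant $\frac25$ in Theorem 1.
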